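\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\Bbbk}
\newcommand{\w}{\mathsf w}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathfrak J}
\newcommand{\I}{\mathfrak I}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathbb M}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
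\DeclareMathOperator{\init}{in}

\begin{document}
\title[Arcs on symplectic PBW degenerate flag varieties]{Arcs on symplectic PBW degenerate flag varieties; labelled PBW tableaux and defining equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, the defining ideal of the space of formal arcs on the multi-cone over the symplectic PBW degenerate flag variety. It is prime and generated by explicit linear and quadratic relations, and its quotient ring has a basis of labelled PBW tableaux. Balla's tableau basis and defining ideal form the part of loop degree zero. The basis and the generation in degree two persist for all weighted PBW degenerations, and everything holds in type {\tt A} too. We deduce monomial bases and character formulas for PBW graded Weyl modules in both types, and the Cherednik--Orr conjecture in type {\tt A}.
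\end{abstract}
\maketitle

\section{Introduction}
Let $\g=\n^+\oplus\mathfrak h\oplus\n^-$ be a complex simple Lie algebra. A simple module $V_\lambda$ is filtered by the number of elements of $\n^-$ applied to its highest weight vector. An abelian copy of $\n^-$ acts on the graded space $V_\lambda^a$. The closure of the corresponding orbit of the highest weight line is Feigin's PBW degenerate flag variety $\F^a$ \cite{Fei12}.

In type {\tt A}, Feigin found the Pl\"ucker ideal of $\F^a$ and a basis of its coordinate ring indexed by PBW-semistandard tableaux. In type {\tt C}, where the geometry was worked out in \cite{FFL14}, this was done by Balla \cite{Bal}. He proved that degenerate Pl\"ucker relations and degenerate linear relations generate the prime ideal of $\F^a$, that symplectic PBW-semistandard tableaux index a basis, and that these tableaux correspond to the FFLV basis of $V^a_\lambda$ from \cite{FFL11b}. Balla and Fang \cite{BF} extended the basis to a cone of weighted degenerations, following \cite{FFFM} in type {\tt A}.

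We show that these theorems are the bottom layer of theorems about \emph{arcs}. Let $\kk$ be an algebraically closed field and $\widehat\F^a\subset\bigoplus_{k=1}^n\bigwedge^k\kk^{2n}$ the multi-cone over the symplectic variety $\F^a$. An arc is a $\kk[[z]]$-point of $\widehat\F^a$, so each Pl\"ucker coordinate becomes a series $X_L(z)=\sum_{\ell\ge0}X_L^{(\ell)}z^\ell$. Give $X_L^{(\ell)}$ \emph{loop degree} $\ell$. The ring of polynomial functions on arcs is then graded, and its part of loop degree zero is the coordinate ring of $\F^a$.

To two PBW columns $L,R$ we attach a number $\kappa(L,R)\geq0$ that vanishes exactly when they form a PBW-semistandard tableau. Take any tableau with symplectic PBW columns $T_1,\dots,T_m$, those of equal length being sorted, and give column $s$ an integer label $\ell_s$. We call the result \emph{semistandard} if
\[
\ell_s\ge\kappa(T_1,T_s)+\dots+\kappa(T_{s-1},T_s)\qquad\text{for all }s,
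\]
and the labels of equal columns increase weakly. When all labels are zero these are Balla's tableaux.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
The monomials $\prod_sX_{T_s}^{(\ell_s)}$ of the semistandard labelled tableaux form a basis of the ring of polynomial functions on the arcs of $\widehat\F^a$.
\end{theorem}

For the equations, we evaluate the two factors of a degenerate Pl\"ucker relation at different points $z$ and $z+u$. If the relation moves $t$ indices from one factor to the other, the resulting series is divisible by $u^t$ on every arc. Let $\I^a$ be the ideal generated by these divisibility conditions and by the coefficients of the linear relations (Definition \ref{def:relations}). For $n=2$, for instance, $\I^a$ contains the coefficients of
\[
X_{1,\overline1}(z)+X_{2,\overline2}(z)\qquad\text{and}\qquad X_{1,2}(z)X_{\overline1}(z)+X_{2,\overline1}(z)X_1(z).
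\]
For $n\ge3$, substituting series into the equations of $\F^a$ does not give enough relations (Remark \ref{rem:new}).

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
In every characteristic, $\I^a$ is prime and is the ideal of all polynomials vanishing on the arcs of $\widehat\F^a$.
\end{theorem}

In loop degree zero over $\mathbb C$, Theorems \ref{thm:A} and \ref{thm:B} are the two main theorems of \cite{Bal}, with a different list of linear and quadratic generators. Our proof does not use them. In Theorem \ref{thm:weighted} we also treat every weighted degeneration, down to the FFLV toric variety. In characteristic zero, the ideal of arcs is always an initial ideal of the undegenerate one, it is generated in degrees one and two, and the same tableaux give a basis.

The correspondence with the FFLV basis extends as well. The role of $V_\lambda$ is now played by the local Weyl module $W_\lambda$ of the current algebra $\g[z]$. Put $\kappa(T)=\sum_{s<s'}\kappa(T_s,T_{s'})$, and let $\deg T$ be the PBW-degree of $T$.

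\begin{theorem}[Theorem \ref{thm:weyl} and Corollary \ref{cor:CO}]
For $\g=\mathfrak{sp}_{2n}$, the PBW graded module $W^a_\lambda$ has an explicit monomial basis indexed by all symplectic PBW tableaux $T$ of shape $\lambda$. The vector of $T$ has loop degree $\kappa(T)$ and PBW-degree $\deg T$. The same holds for $\mathfrak{sl}_{n+1}$ with all PBW tableaux. In both types,
\[
\sum_Tq^{\kappa(T)+\deg T}x^{\wt T}=w_0E_{w_0\lambda}(x;q^{-1},\infty).
\]
\end{theorem}

Here $E$ is a nonsymmetric Macdonald polynomial. In type {\tt A} this proves the conjecture of Cherednik and Orr \cite{CO}, of which special cases were settled in \cite{FM15}.

We now describe the closest earlier work. Over $\mathbb C$, the equations and a basis for arcs on the \emph{undegenerate} multi-cone are due to Feigin and Makedonskyi \cite{FM20} in type {\tt A}, and to Makedonskyi \cite{Mak} in type {\tt C}. Our statistic $\kappa$, the shape of the labelling condition and the relations are modelled on theirs. PBW-type degenerations of semi-infinite Grassmannians of type {\tt A} appear in \cite{FMP}, and arcs on toric varieties in \cite{DFMM}. Feigin \cite{Fei22} proposed degenerating semi-infinite flag varieties as a route to bases and characters of Weyl modules. We use the functional description of dual spaces from \cite{FS}, and our encoding of tableaux by partitions is inspired by Chari and Loktev \cite{CL}. The main new step is a triangular family of dual vectors adapted to the PBW filtration. Together with a count of lattice paths, it reduces everything to two columns.

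Section \ref{sec:prelim} sets up the varieties and their arcs, and Section \ref{sec:tab} contains the combinatorics. The triangular vectors are built in Section \ref{sec:lead}. The basis and the defining ideal are obtained in Section \ref{sec:main}, and Section \ref{sec:weyl} treats Weyl modules.

\section{Preliminaries; Degenerations and Arcs}\label{sec:prelim}
We treat two types together. In type {\tt C} we put $N=2n$, and in type {\tt A} we allow any $N>n$. Let $W=\kk^N$ have basis $\w_1,\dots,\w_N$. Write $[k]=\{1,\dots,k\}$ and $\overline i=N+1-i$. In type {\tt C} the symplectic form is $\sum_{i\le n}\w_i^*\wedge\w_{\overline i}^*$.

\subsection{PBW Columns and Tableaux}
A \emph{cell} is a pair $\alpha=(i,j)$ with $1\le i\le n$ and $i<j\le N$. It has a variable $y_\alpha=y_{ij}$. In type {\tt A} all cells are \emph{admissible}. In type {\tt C} the admissible cells are those with $j\le\overline i$, and they correspond to the positive roots.

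A \emph{PBW column} of length $k\in[n]$ is a sequence $L=(L_1,\dots,L_k)$ in $[N]$, read from top to bottom, in which each $L_i$ either equals $i$ or exceeds $k$ and all entries below it. Every $k$-subset of $[N]$ has exactly one such arrangement. So the vectors $e_L=\w_{L_1}\wedge\dots\wedge\w_{L_k}$ form a basis of $\bigwedge^kW$, with dual coordinates $X_L$. We extend the symbol $X$ to all index sequences by antisymmetry.

The cells of $L$ are the pairs $(i,L_i)$ with $L_i\ne i$. Let $\deg L$ be their number and $y^L$ the product of their variables. Put
\[
h_L(i)=\max\{k,L_i,L_{i+1},\dots,L_k\},
\]
so that $h_L(i)=k$ for $i>k$. Then $L_i\neq i$ exactly when $h_L(i)>h_L(i+1)$, and in that case $L_i=h_L(i)$.

A column is \emph{admissible} if its cells are. In type {\tt C} these are the symplectic PBW columns of \cite{Bal}, where $\overline i$ may not stand below an entry $i$ in row $i$. Indeed, such an entry $\overline i$ gives an inadmissible cell. Conversely, if the topmost inadmissible cell is $(i',\overline i)$, then $i<i'$ and necessarily $L_i=i$. By \cite{Bal} there are $\dim V_{\omega_k}=\binom{2n}k-\binom{2n}{k-2}$ such columns of length $k$.

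Let $\lambda=\sum_km_k\omega_k$, and let $k_1\ge\dots\ge k_m$ contain each $k$ exactly $m_k$ times. A \emph{tableau} of shape $\lambda$ is any sequence $T=(T_1,\dots,T_m)$ of PBW columns of these lengths. It is admissible if its columns are. We put $y^T=\prod_sy^{T_s}$ and $\deg T=\sum_s\deg T_s$, and let $\wt T$ be the weight of $e_T=e_{T_1}\otimes\dots\otimes e_{T_m}$.

\subsection{The Flag Varieties and their Degenerations}
Let $\pr_j$ be the coordinate projection of $W$ that kills $\w_j$. The varieties $\F$ and $\F^a$ consist of tuples $(U_1,\dots,U_n)$ with $\dim U_k=k$, where $U_n$ is Lagrangian in type {\tt C}, and
\[
U_k\subset U_{k+1}\ \text{ for }\F,\qquad\pr_{k+1}U_k\subset U_{k+1}\ \text{ for }\F^a.
\]
Over $\mathbb C$, the variety $\F^a$ is the PBW degenerate flag variety \cite{Fei11,FFL14}. The multi-cones $\widehat\F$ and $\widehat\F^a$ are the closures in $\bigoplus_k\bigwedge^kW$ of the sets of tuples of Pl\"ucker vectors.

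Put $g_i=\w_i+\sum_{j>i}y_{ij}\w_j$ for $i\le n$. In type {\tt C}, the vectors $g_i$ are pairwise orthogonal exactly when
\begin{equation}\label{eq:elim}
y_{j\overline i}=y_{i\overline j}-\sum_{i<l\le n}y_{il}\,y_{j\overline l}+\sum_{j<l\le n}y_{jl}\,y_{i\overline l}\qquad(i<j\le n).
\end{equation}
We use this, by descending induction on $i$, to eliminate the inadmissible variables. In both types, define polynomials $\Delta_L$ in the admissible variables by $g_1\wedge\dots\wedge g_k=\sum_L\Delta_Le_L$.

A \emph{degree function} is a family of real numbers $\bd=(d_{ij})_{1\le i\le j\le N}$ with $d_{ii}=0$ and
\begin{equation}\label{eq:monge}
d_{ij}+d_{i'j'}\ge d_{ij'}+d_{i'j}\qquad(i<i'\le j<j').
\end{equation}
In type {\tt C} we also require $d_{ij}=d_{\overline j\,\overline i}$. These are the weights studied in \cite{FFFM,BF}. We give $y_{ij}$ the weight $d_{ij}$ and write $\bd(L)$ for the weight of $y^L$.

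We also fix a monomial order $\prec$ on the variables of all cells. It first compares total degrees. In equal degree, list the $y_{ij}$ by decreasing $j$, and for equal $j$ by increasing $i$. At the first variable whose exponents differ, the monomial with the larger exponent is the \emph{smaller} one.

\begin{lemma}\label{lem:minor}
Every monomial of $\Delta_L$ is $\succeq y^L$ and has weight at least $\bd(L)$. If $L$ is admissible, then $y^L$ occurs with coefficient $1$.
\end{lemma}
\begin{proof}
Before elimination, the terms of $\Delta_L$ are $\pm\prod_iy_{i,\sigma(i)}$, with $y_{ii}=1$, for the bijections $\sigma$ from $[k]$ to the entries of $L$ with $\sigma(i)\ge i$. Those of least degree fix all entries $\le k$. Among them, the smallest matches the largest entry with the smallest remaining row, and so on. This is the term $y^L$.

If $i<i'\le\sigma(i)<\sigma(i')$, then exchanging $\sigma(i)$ and $\sigma(i')$ adds inversions and, by \eqref{eq:monge}, does not increase the weight. When no exchange is possible, $\sigma$ is the PBW column $L$. So every term has weight at least $\bd(L)$.

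Finally, every monomial on the right of \eqref{eq:elim} is $\succ y_{j\overline i}$. It has weight at least $d_{j\overline i}$, by the symmetry of $\bd$ and the case $i'=j$ of \eqref{eq:monge}. Hence the assertions survive elimination.
\end{proof}

Let $\Delta^{\bd}_L$ be the part of $\Delta_L$ of weight $\bd(L)$. Let $\widehat\F^{\bd}$ be the closure of the image of the map $(\tau,y)\mapsto(\tau_k\Delta_L^{\bd}(y))_L$, where $k$ is the length of $L$. For $\bd=0$ this map lands in $\widehat\F$. When all $d_{ij}$ with $i<j$ equal $1$, we write $a$ for $\bd$. Then
\begin{equation}\label{eq:abelian}
\sum_L\Delta_L^ae_L=\bigwedge_{i\le k}\Big(\w_i+\sum_{j>k}y_{ij}\w_j\Big),\qquad\text{with }y_{j\overline i}=y_{i\overline j}\text{ in type {\tt C}},
\end{equation}
and the map lands in the multi-cone over $\F^a$. Theorem \ref{thm:main} will show that both images are dense, so the notation is consistent. If all inequalities \eqref{eq:monge} are strict, one obtains the FFLV toric degeneration.

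\subsection{Arcs}
Let $S=\kk[X_L^{(\ell)}]$, where $L$ runs over all PBW columns and $\ell\ge0$. For $L$ of length $k$, the variable $X_L^{(\ell)}$ has shape $\omega_k$ and loop degree $\ell$. All our ideals are homogeneous for both gradings. We write $\ch$ for Hilbert series in the loop degree, and compare such series coefficientwise.

Take series $y_\alpha(z)=\sum_\ell y_\alpha^{(\ell)}z^\ell$ and $\tau_k(z)=\sum_\ell\tau_k^{(\ell)}z^\ell$ with independent coefficients. Let $\J^{\bd}\subset S$ be the kernel of the substitution
\begin{equation}\label{eq:param}
X_L(z)\longmapsto\tau_k(z)\,\Delta_L^{\bd}(y(z)).
\end{equation}
It is a prime ideal, and it contains every polynomial that vanishes on all arcs of $\widehat\F^{\bd}$.

\section{Labelled PBW Tableaux; the Correspondence with Partitions}\label{sec:tab}

\subsection{Crossings and Labels}
\begin{definition}
Let $L,R$ be PBW columns, with $L$ at least as long as $R$. The \emph{crossing number} $\kappa(L,R)$ is the number of sign changes, zeros being ignored, in
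\[
1,\quad h_L(n)-h_R(n),\quad h_L(n-1)-h_R(n-1),\quad\dots,\quad h_L(1)-h_R(1).
\]
For a tableau $T$, put
\[
\kappa(T)=\sum_{s<s'}\kappa(T_s,T_{s'}),\qquad\pi_T=\prod_{s<s'}(z_{s'}-z_s)^{\kappa(T_s,T_{s'})}.
\]
\end{definition}

We have $\kappa(L,R)=0$ if and only if $h_L\ge h_R$. This says that each $R_i$ is at most some $L_{i'}$ with $i'\ge i$. So $\kappa(T)=0$ is the PBW-semistandard condition of \cite{Fei12,Bal}.

For distinct columns of equal length, write $L>R$ if $L$ has the larger entry in the lowest row where they differ. Then
\begin{equation}\label{eq:swap}
\kappa(R,L)=\kappa(L,R)+1.
\end{equation}
A tableau is \emph{sorted} if its columns of each length decrease weakly from left to right.

\begin{definition}
A \emph{semistandard labelled tableau} is a sorted admissible tableau $T$ together with integers $\ell_1,\dots,\ell_m$ such that $\ell_s\ge\sum_{s'<s}\kappa(T_{s'},T_s)$ for all $s$, and $\ell_s\le\ell_{s+1}$ whenever $T_s=T_{s+1}$. Its \emph{standard monomial} is $\prod_sX_{T_s}^{(\ell_s)}$.
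\end{definition}

Write $(q)_r=(1-q)\cdots(1-q^r)$ and $(q)_\lambda=\prod_k(q)_{m_k}$.

\begin{lemma}\label{lem:series}
The generating function of the standard monomials of shape $\lambda$ by loop degree is
\[
H_\lambda=\frac1{(q)_\lambda}\sum_{T\ \mathrm{admissible}}q^{\kappa(T)}.
\]
This holds separately for each multiset of columns.
\end{lemma}
\begin{proof}
A sorted tableau $T$ containing each column $L$ exactly $r_L$ times contributes $q^{\kappa(T)}/\prod_L(q)_{r_L}$. By \eqref{eq:swap}, rearranging columns of equal length raises $\kappa$ by the number of inversions. The generating function of rearrangements by inversions is the product of $q$-multinomial coefficients $(q)_\lambda/\prod_L(q)_{r_L}$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $b\ge c$ and $t\ge0$. Among all pairs $(L,R)$ of PBW columns of lengths $b$ and $c$, admissible or not, exactly $\binom N{b+t}\binom N{c-t}$ have $\kappa(L,R)\ge t$.
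\end{lemma}
\begin{proof}
Encode a column $L$ of length $k$ by a walk $x_L$ with $N$ steps from level $k$ to level $0$. It drops from level $i$ to $i-1$ at step $h_L(i)-i+1$ and otherwise stays put. Each of the $\binom Nk$ such walks occurs once.

Cut a pair of walks at the times when they meet. On a stretch between two meetings where $x_L$ is strictly above $x_R$, at least one level is crossed, and $h_L(i)>h_R(i)$ for every level $i$ crossed. The same holds with $L,R$ exchanged. A simultaneous drop from level $i$ gives $h_L(i)=h_R(i)$, and the stretch before the first meeting contributes only positive signs. Hence $\kappa(L,R)$ is the number of sign changes of $x_L-x_R$, preceded by a plus sign.

Suppose this number is positive. Exchange the steps of the two walks after the first time that $x_L-x_R=-1$. The new walks have $b+1$ and $c-1$ drops. Their difference is $x_L-x_R+2$ up to that time and $x_R-x_L$ afterwards, so it has one sign change fewer. This is a bijection onto all pairs of walks with $b+1$ and $c-1$ drops: the inverse exchanges the steps after the difference first equals $1$. Now iterate $t$ times.
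\end{proof}

\subsection{The Code of a Tableau}
A \emph{code} $\nu$ assigns to each cell $\alpha$ a sequence of integers $0\le\nu^\alpha_1\le\dots\le\nu^\alpha_{p_\alpha}$ of some length $p_\alpha\ge0$. Let $|\nu^\alpha|$ be its sum, and put $|\nu|=\sum_\alpha|\nu^\alpha|$ and $y^\nu=\prod_\alpha y_\alpha^{p_\alpha}$. The code is admissible if $p_\alpha=0$ for all inadmissible cells.

To \emph{decode} $\nu$ in shape $\lambda$, start with the tableau whose row $i$ is filled with $i$. Visit the cells $\alpha=(i,j)$ by decreasing $i$, and for fixed $i$ by decreasing $j$. At each cell do the following.
\begin{enumerate}
\item Call a column \emph{free} if it has a box in row $i$, this box still contains $i$, and $h(i+1)<j$.
\item Rank the free columns $1,2,\dots$ by lexicographically decreasing $(h(i+1),\dots,h(n+1))$. Break ties from left to right.
\item Write $j$ in row $i$ of the free columns of ranks $\nu^\alpha_l+l$, for $1\le l\le p_\alpha$.
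\end{enumerate}
The decoding \emph{fails} if at some cell there are too few free columns. Otherwise it produces a tableau. Every tableau $T$ arises from exactly one code $\nu(T)$, because the columns of $T$ that contain a given cell are free when that cell is visited. Clearly $y^{\nu(T)}=y^T$.

An \emph{inversion} occurs when a column is filled at some cell while a free column of smaller rank is not. The number of inversions at $\alpha$ is $|\nu^\alpha|$.

\begin{lemma}\label{lem:inv}
In the decoding of $\nu(T)$, columns $s<s'$ take part together in exactly $\kappa(T_s,T_{s'})$ inversions. In particular $|\nu(T)|=\kappa(T)$.
\end{lemma}
\begin{proof}
Fix a row $i$ common to both columns. Call them $P$ and $Q$, where $P$ precedes $Q$ in the ordering of step (2). Thus $P$ is the column favoured by the last nonzero sign before row $i$ in the definition of $\kappa$, and $h_P(i+1)\ge h_Q(i+1)$. They have an inversion at $(i,j)$ if and only if $Q_i=j$ and $h_P(i)<j$. Such a $j$ exists if and only if $h_Q(i)>h_P(i)$, that is, if and only if the sign changes at row $i$.
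\end{proof}

So the PBW-semistandard tableaux are those whose codes consist of zeros. For them the code records only the monomial $y^T$, as in the correspondence of \cite{Bal}.

\begin{example}
In type {\tt C} with $n=2$ and $\lambda=\omega_1+\omega_2$, there are $20$ admissible tableaux. Sixteen are PBW-semistandard and four have $\kappa=1$. One of the four has columns $(\overline2,2)$ and $(\overline1)$. Its code is $\nu^{(1,\overline1)}=(1)$, $\nu^{(1,\overline2)}=(0)$.
\end{example}

\subsection{An Order on Tableaux}
We say that a code $\nu$ is \emph{higher} than $\nu'$ in two cases: if $y^\nu\succ y^{\nu'}$, or if $y^\nu=y^{\nu'}$ and the sequence $(|\nu^\alpha|)_\alpha$, taken in visiting order, is lexicographically smaller than $(|\nu'^\alpha|)_\alpha$. Tableaux of one shape are compared through their codes. We fix a total order on them that refines this comparison.

\begin{lemma}\label{lem:order}
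\begin{enumerate}
\item If two tableaux agree outside one or two columns, they compare in the same way as their subtableaux on these columns.
\item If $s<s'$ and $T_s<T_{s'}$ have equal length, exchanging these columns gives a higher tableau.
\end{enumerate}
\end{lemma}
\begin{proof}
If the two monomials $y^T$ differ, (1) holds because $\prec$ is multiplicative. Otherwise the tableaux differ in two columns $s,s'$. At the first cell $\alpha$ where the decodings differ, one fills $s$, the other fills $s'$, and they treat all remaining columns alike. The one using the column of smaller rank is higher. The relative rank of $s$ and $s'$ depends only on these two columns, which proves (1).

In (2), the two columns agree until $\alpha$ is visited, so $s$ has the smaller rank. The cell $\alpha$ belongs to the greater column. So the higher tableau has the greater column in position $s$.
\end{proof}

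\section{The Coordinate Ring of the Arc Space; Leading Terms}\label{sec:lead}

\subsection{The Dual Space}
Fix $\lambda$ and write $\kk[\mathbf z]=\kk[z_1,\dots,z_m]$. Put
\[
\mathbb T_\lambda=\bigotimes_{s=1}^m\big({\textstyle\bigwedge^{k_s}}W\big)[z_s]=\bigoplus_T\kk[\mathbf z]\,e_T.
\]
The group $\mathfrak S_\lambda=\prod_k\mathfrak S_{m_k}$ permutes the factors of equal length. Let $\A_\lambda=\kk[\mathbf z]^{\mathfrak S_\lambda}$. The map
\[
\phi\longmapsto\sum_T\phi\big(X_{T_1}(z_1)\cdots X_{T_m}(z_m)\big)\,e_T
\]
identifies the graded dual of $S_\lambda$ with the $\mathfrak S_\lambda$-invariants of $\mathbb T_\lambda$. For an ideal $\q$, let $\q_\lambda^\perp\subset\mathbb T_\lambda$ be the annihilator of $\q_\lambda$. Thus $\ch\q^\perp_\lambda=\ch(S/\q)_\lambda$.

The \emph{leading tableau} of a nonzero $v\in\mathbb T_\lambda$ is the highest $T$ such that $e_T$ has a nonzero coefficient in $v$.

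\begin{definition}
An ideal $\q$ is \emph{tight in shape $\lambda$} if, for every nonzero $v\in\q^\perp_\lambda$, the leading tableau $T$ is admissible and its coefficient is divisible by $\pi_T$.
\end{definition}

\begin{proposition}\label{pro:span}
Suppose that $\q$ is tight in all shapes with one or two columns. Then it is tight in all shapes, and the standard monomials span $S/\q$.
\end{proposition}
\begin{proof}
Let $v\in\q_\lambda^\perp$ have leading tableau $T$, with coefficient $G$. Choose one or two positions. In every other position $s$, take the coefficient of $e_{T_s}$ times some power of $z_s$. The resulting slice annihilates $\q$, since $\q$ is an ideal. If the subtableau of $T$ occurs in the slice, it is the leading tableau of the slice by Lemma \ref{lem:order}(1). Varying the powers, we see that every $T_s$ is admissible and that $(z_{s'}-z_s)^{\kappa(T_s,T_{s'})}$ divides $G$ for all $s<s'$. So $\pi_T$ divides $G$.

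Since $v$ is invariant, $T$ is sorted by Lemma \ref{lem:order}(2), and $G$ is symmetric in the variables of equal columns. Let $z_1^{\ell_1}\cdots z_m^{\ell_m}$ be the largest monomial of $G$ in the lexicographic order with $z_m>\dots>z_1$. It is divisible by the largest monomial of $\pi_T$, and $\ell_s\le\ell_{s+1}$ when $T_s=T_{s+1}$. So $(T,\ell)$ is semistandard, and $v$ is nonzero on its standard monomial. Hence no nonzero functional on $S/\q$ kills all standard monomials.
\end{proof}

\subsection{Triangular Vectors}
Fix a degree function $\bd$ and put $\M^{\bd}_\lambda=(\J^{\bd})^\perp_\lambda$. Let $\widetilde\M^{\bd}_\lambda$ be its $\kk[\mathbf z]$-span in $\mathbb T_\lambda$. Write $\Delta_L^{\bd}=\sum_pc_{L,p}\,y^p$.

For an exponent $p$ supported on admissible cells, take a list $x^\alpha$ of $p_\alpha$ variables for each $\alpha$. If $F$ is a polynomial symmetric in each list, set
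\[
\Phi_p(F)=\sum_Te_T\sum_{p^1+\dots+p^m=p}c_{T_1,p^1}\cdots c_{T_m,p^m}\,F\big|_{p^1,\dots,p^m}.
\]
Here $F$ is evaluated by letting $x^\alpha$ consist of $p^s_\alpha$ copies of $z_s$ for each $s$. We extend $\Phi_p$ linearly over $\kk[\mathbf z]$.

For an admissible code $\nu$ with $y^\nu=y^p$, let $m_\nu$ be the product of the monomial symmetric polynomials $m_{\nu^\alpha}(x^\alpha)$. Let $s_\nu$ be the corresponding product of Schur polynomials. Then
\begin{equation}\label{eq:coeff}
\Phi_p(m_\nu)=\text{the coefficient of }\prod_{\alpha,l}y_\alpha^{(\nu^\alpha_l)}\text{ in }\sum_Te_T\prod_s\Delta^{\bd}_{T_s}(y(z_s)).
\end{equation}
The coefficients of the $\tau$-monomials in $\prod_s\tau_{k_s}(z_s)$ span $\A_\lambda$. So by \eqref{eq:param}, the space $\M_\lambda^{\bd}$ is the $\A_\lambda$-module generated by the vectors \eqref{eq:coeff}.

\begin{proposition}\label{pro:tri}
For every admissible code $\nu$, with $y^\nu=y^p$, there is a vector $v_\nu\in\widetilde\M_\lambda^{\bd}$, homogeneous of degree $|\nu|$, with the following properties.
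\begin{enumerate}
\item We have $v_\nu\equiv\Phi_p(s_\nu)$ modulo $(z_1,\dots,z_m)\widetilde\M^{\bd}_\lambda$.
\item If $e_T$ occurs in $v_\nu$, then either $\nu=\nu(T)$ or $\nu$ is higher than $\nu(T)$.
\item If $\nu=\nu(T)$, then $e_T$ has coefficient $\pm\pi_T$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use factorial Schur polynomials (see \cite{MS}). For $0\le\mu_1\le\dots\le\mu_r$, put $\beta_l=\mu_l+l$ and
\[
s_\mu(x\,|\,\mathbf a)=\det\Big(\prod_{j<\beta_l}(x_i-a_j)\Big)_{i,l=1}^r\Big/\prod_{i<i'}(x_{i'}-x_i).
\]
This polynomial has integer coefficients, is symmetric in $x$ and is homogeneous of degree $|\mu|$. At $\mathbf a=0$ it is the Schur polynomial. Substitute $x_i=a_{\gamma_i}$ with $\gamma_1<\dots<\gamma_r$. The entry $(i,l)$ then vanishes whenever $\gamma_i<\beta_l$. So the value is zero unless $\gamma_i\ge\beta_i$ for all $i$. For $\gamma=\beta$ the matrix is triangular, and the value is
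\begin{equation}\label{eq:diag}
\prod_l\ \prod_{j<\beta_l,\ j\notin\beta}(a_{\beta_l}-a_j).
\end{equation}

Now decode $\nu$. At each cell $\alpha$ that is reached, including a cell where the decoding fails, let $\mathbf a^\alpha$ list the variables $z_s$ of the free columns in order of rank, followed by zeros. At cells that are not reached put $\mathbf a^\alpha=0$. Define
\[
v_\nu=\Phi_p\Big(\prod_\alpha s_{\nu^\alpha}(x^\alpha\,|\,\mathbf a^\alpha)\Big).
\]
Homogeneity and (1) are immediate. By Lemma \ref{lem:minor}, $e_T$ can occur only if $y^T\preceq y^p$. If $y^T=y^p$, its coefficient is
\[
\prod_\alpha s_{\nu^\alpha}\big(\{z_s:\alpha\text{ is a cell of }T_s\}\,\big|\,\mathbf a^\alpha\big).
\]
If $\nu(T)=\nu$, this equals $\pm\pi_T$ by \eqref{eq:diag} and Lemma \ref{lem:inv}. Otherwise let $\alpha$ be the first cell at which the two codes differ. Both decodings reach $\alpha$ with the same ranked list of free columns. The factor at $\alpha$ therefore vanishes unless $\nu(T)^\alpha\ge\nu^\alpha$ entrywise. In that case $|\nu(T)^\alpha|>|\nu^\alpha|$, so $\nu$ is higher.
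\end{proof}

For an admissible tableau $T$ we write $v_T=v_{\nu(T)}$. It has degree $\kappa(T)$ and leading term $\pm\pi_Te_T$.

\begin{proposition}\label{pro:equal}
Suppose that $\ch\M_\lambda^{\bd}\le H_\lambda$. Then equality holds, and $\J^{\bd}$ is tight in shape $\lambda$. Moreover, $\M^{\bd}_\lambda$ is a free $\A_\lambda$-module with basis $\Phi_p(m_{\nu(T)})$, where $T$ runs over the admissible tableaux and $y^p=y^T$.
\end{proposition}
\begin{proof}
We drop the indices $\bd$ and $\lambda$ on the modules. The ring $\kk[\mathbf z]$ is free over $\A$, with Poincar\'e polynomial $P=(q)_\lambda/(1-q)^m$. The $v_T$ are independent over $\kk[\mathbf z]$, so we have maps
\[
\kk[\mathbf z]\otimes_{\A}\M\twoheadrightarrow\widetilde\M\supset\bigoplus_{T\ \mathrm{admissible}}\kk[\mathbf z]\,v_T.
\]
The left side has Hilbert series $P\ch\M\le PH_\lambda$, and the right side has Hilbert series $PH_\lambda$. Hence all three modules coincide and $\ch\M=H_\lambda$. Tightness follows by expanding a vector in the $v_T$.

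It also follows that $\overline\M=\M/\A_+\M$ equals $\widetilde\M/(z_1,\dots,z_m)\widetilde\M$, so the classes of the $v_T$ form a basis of $\overline\M$. Let $\nu=\nu(T)$. Then $m_\nu-s_\nu$ is an integer combination of the $s_\mu$ with $\mu\ne\nu$ and each $\mu^\alpha$ dominated by $\nu^\alpha$. In particular $|\mu^\alpha|=|\nu^\alpha|$ for all $\alpha$.

By Proposition \ref{pro:tri}(1), $\Phi_p(s_\mu)$ has the same class as $v_\mu$. If $\mu$ is the code of a tableau, this is a basis vector. If not, Proposition \ref{pro:tri}(2) shows that it is a combination of those $v_{T'}$ for which $\nu$ is higher than $\nu(T')$. Order the tableaux first by their codes as above, and break ties compatibly with dominance. The classes of the $\Phi_p(m_{\nu(T)})$ are then unitriangular in the $v_T$. So these vectors generate $\M$ over $\A$ by the graded Nakayama lemma. They do so freely because $\ch\M=H_\lambda$.
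\end{proof}

\section{Degenerate Relations; a Basis and the Defining Ideal}\label{sec:main}

\subsection{The Relations}
We handle $\F^a$ and $\F$ together. For $c\le b$, set $Z_{c,b}=\{c+1,\dots,b\}$ and $\rho_k=k$ in the case of $\F^a$. Set $Z_{c,b}=\emptyset$ and $\rho_k=n$ in the case of $\F$. Sets used as indices are listed increasingly.

\begin{definition}\label{def:relations}
For $1\le t\le c\le b\le n$ and $H,K\subset[N]$ with $|H|=b+t$ and $|K|=c-t$, put
\[
R^t_{H,K}(z,u)=\sum_{B\subset H\setminus Z_{c,b},\ |B|=t}\sgn(H\setminus B,B)\,X_{H\setminus B}(z)\,X_{B,K}(z+u).
\]
Here $\sgn$ is the sign of the permutation that sorts the concatenated list. In type {\tt C}, for $2\le2t\le k\le n$ and $|K|=k-2t$, also put
\[
S^t_K(z)=\sum_{1\le\gamma_1<\dots<\gamma_t\le\rho_k}X_{K,\gamma_1,\overline\gamma_1,\dots,\gamma_t,\overline\gamma_t}(z).
\]
The ideals $\I^a$ (for $\F^a$) and $\I$ (for $\F$) are generated by the coefficients of $z^\ell u^j$ in $R^t_{H,K}$, for $\ell\ge0$ and $0\le j<t$, together with all coefficients of the $S_K^t$.
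\end{definition}

Let $f$ be the coordinate projection that kills $\w_j$ for $j\in Z_{c,b}$. Define an operator $E^{(t)}$ on $\bigwedge^bW\otimes\bigwedge^cW$ by
\[
E^{(t)}(\psi\otimes v_1\wedge\dots\wedge v_c)=\sum_{B\subset[c],\ |B|=t}\sgn(B,[c]\setminus B)\Big(\psi\wedge\bigwedge_{i\in B}fv_i\Big)\otimes\bigwedge_{i\notin B}v_i.
\]
If $\psi_k(z)=\sum_LX_L(z)e_L$, the series $R^t_{H,K}$ are the coordinates of $E^{(t)}(\psi_b(z)\otimes\psi_c(z+u))$.

\begin{lemma}\label{lem:vanish}
The ideals $\I^a$ and $\I$ vanish on all arcs of the multi-cones over $\F^a$ and $\F$, respectively. In particular $\I^a\subset\J^a$ and $\I\subset\J^0$.
\end{lemma}
\begin{proof}
In type {\tt C}, the space $U_k$ is isotropic for $\Omega=\sum_{i\le\rho_k}\w_i^*\wedge\w^*_{\overline i}$. For $\F^a$ this holds because $\pr_{k+1}\cdots\pr_nU_k\subset U_n$. The linear form defining $S_K^t$ is the product of $\w_K^*$ with the $t$-th divided power of $\Omega$. The coordinates of this divided power are Pfaffians, so it restricts to zero on $U_k$.

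On the variety we have $fU_c\subset U_b$. So on the multi-cone each $\psi_k$ is decomposable or zero, and $E^{(1)}(\psi_b\otimes\psi_c)=0$. Take an arc with $\psi_c(z)\ne0$. As $\kk[[z]]$ is a discrete valuation ring, we can write
\[
\psi_c(z)=\gamma(z)\,v_1(z)\wedge\dots\wedge v_c(z),\qquad\gamma\in\kk[[z]],\quad v_i\in W[[z]].
\]
Then $\psi_b(z)\wedge fv_i(z)=0$ for all $i$. In $E^{(t)}(\psi_b(z)\otimes\psi_c(z+u))$ we may therefore replace each of the $t$ factors $fv_i(z+u)$ by $f(v_i(z+u)-v_i(z))$. The result is divisible by $u^t$.
\end{proof}

\begin{remark}\label{rem:new}
Let $n\ge3$ and $\operatorname{char}\kk\ne2$, in type {\tt C}. For $H=\{1,2,3,\overline3,\overline2,\overline1\}$, the coefficient of $u$ in $R^3_{H,\emptyset}(0,u)$ is
\[
\sum_B\sgn(H\setminus B,B)\,X^{(0)}_{H\setminus B}X^{(1)}_B.
\]
This is an antisymmetric bilinear form in $X^{(0)}$ and $X^{(1)}$. It is nonzero on the solutions of the linear relations, which include $\w_1\wedge\w_2\wedge\w_3$ and $\w_{\overline3}\wedge\w_{\overline2}\wedge\w_{\overline1}$. Substituting series into the quadrics of $\F^a$ gives only symmetric forms in this degree. So the ideal obtained by substitution is strictly smaller than $\I^a$.
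\end{remark}

\subsection{The Case of One or Two Columns}
Let $\mathcal P_{r,l}$ be the span of the squarefree monomials of degree $l$ in $x_1,\dots,x_r$. Define operators $D_t$ by $P(x_1+\xi,\dots,x_r+\xi)=\sum_t\xi^tD_tP$. The next lemma is a variant of James's kernel intersection theorem \cite{Jam}.

\begin{lemma}\label{lem:kernel}
If $j\ge0$ and $2l-r\le j+1$, the common kernel of the $D_t$ with $t>j$ on $\mathcal P_{r,l}$ has dimension at most $\binom rl-\binom r{l-j-1}$.
\end{lemma}
\begin{proof}
Let $0\ne P\in\mathcal P_{r,l}$. The polynomial $P^*=x_1\cdots x_rP(x_1^{-1},\dots,x_r^{-1})$ is homogeneous of degree $r-l$, and
\[
P(x_1+\xi,\dots,x_r+\xi)=\xi^{l-r}\prod_i(x_i+\xi)\cdot P^*\Big(1-\frac{x_1}{x_1+\xi},\dots,1-\frac{x_r}{x_r+\xi}\Big).
\]
Let $e\le r-l$ be the order of vanishing of $P^*$ at $(1,\dots,1)$. Expanding in $1/\xi$ shows that the left side has degree $l-e\ge2l-r$ in $\xi$. So the kernel is zero when $2l-r=j+1$, as claimed.

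For $2l-r\le j$ we use induction on $r$, the case $r=0$ being clear. If $P=x_rP_1+P_0$ is in the kernel, then so is $P_1\in\mathcal P_{r-1,l-1}$. If moreover $P_1=0$, then so is $P_0\in\mathcal P_{r-1,l}$. The two inductive bounds add up to the asserted one by Pascal's rule.
\end{proof}

\begin{proposition}\label{pro:two}
The ideals $\I^a$ and $\I$ are tight in all shapes with one or two columns.
\end{proposition}
\begin{proof}
\emph{One column.} There is something to prove only in type {\tt C}. Let $V\subset\bigwedge^kW$ be the solution space of the linear relations. Group the $k$-subsets of $[N]$ according to the set $Y$ that remains after removing all pairs $\{i,\overline i\}$ with $i\le\rho_k$. Suppose that $r$ of these $\rho_k$ pairs are disjoint from $Y$, and write $k-|Y|=2l$. Then $r\ge\rho_k-|Y|\ge2l$.

The block of $Y$ is a copy of $\mathcal P_{r,l}$, with one variable for each of the $r$ pairs. On it the linear relations say that $D_t$ vanishes for $t\ge1$. The numbers $\binom r{l-1}$, summed over the blocks, count all $(k-2)$-subsets. So Lemma \ref{lem:kernel} gives $\dim V\le\binom{2n}k-\binom{2n}{k-2}$.

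This is the number of admissible columns $L$. The vectors $v_L$ lie in $V$ by Lemma \ref{lem:vanish}, and $v_L$ has leading column $L$. Hence they form a basis of $V$, and every nonzero vector of $V[z]$ has an admissible leading column.

\emph{Two columns,} of lengths $b\ge c$. Admissibility of the leading tableau follows from the first case by taking slices, as in Proposition \ref{pro:span}. For divisibility, put
\[
F_j=\bigcap_{t>j}\ker E^{(t)}\subset{\textstyle\bigwedge^b}W\otimes{\textstyle\bigwedge^c}W.
\]
Write $Z=Z_{c,b}$. Group the pairs $(I,J)$ of subsets of sizes $b,c$ by the data $I\cap Z$, $J\cap Z$, $I\cap J$ and $I\cup J$. In a block, let $r$ be the number of elements outside $Z$ that lie in exactly one of $I,J$. Let $l$ be the number of those that lie in $J$. Then
\[
r-2l=(b-|I\cap Z|)-(c-|J\cap Z|)\ge b-c-|Z|\ge0.
\]

View the tensor product inside $\bigwedge(W\oplus W')$, where $W'$ is a second copy of $W$. Then $\sum_t\xi^tE^{(t)}$ is the automorphism that fixes $W$ and sends $\w'_i$ to $\w_i'+\xi f\w_i$. Write the $r$ movable factors in a fixed order, and record each primed factor $\w'_i$ by $x_i$. The block becomes $\mathcal P_{r,l}$, and $E^{(t)}$ becomes $D_t$. The numbers $\binom r{l-t}$, summed over the blocks, count all pairs of sizes $b+t,c-t$. No pair is missed, because the displayed inequality guarantees $l\le r$. By Lemmas \ref{lem:kernel} and \ref{lem:paths},
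\begin{equation}\label{eq:Fj}
\dim F_j\le\binom Nb\binom Nc-\binom N{b+j+1}\binom N{c-j-1}=\#\{T:\kappa(T)\le j\},
\end{equation}
where $T$ runs over all tableaux with these two column lengths.

Now apply Proposition \ref{pro:tri} \emph{in type {\tt A}}, with the same $N$ and $n$, and with $\bd=a$ or $\bd=0$. It gives a vector $v_T$ for every such tableau. By Lemma \ref{lem:vanish}, $E^{(t)}v_T$ is divisible by $(z_2-z_1)^t$. It has degree $\kappa(T)$, so it vanishes for $t>\kappa(T)$. Thus the value of $v_T$ at $(z_1,z_2)=(0,1)$ lies in $F_{\kappa(T)}$, and it has leading tableau $T$. By \eqref{eq:Fj}, these values with $\kappa(T)\le j$ form a basis of $F_j$. We conclude that \emph{the leading tableau of a nonzero vector of $F_j$ has crossing number at most $j$.}

Finally, let $v$ annihilate the ideal, in either type, and let $T$ be its leading tableau. Expand $v=\sum_{\ell,j}z_1^\ell(z_2-z_1)^jv_{\ell,j}$ with constant vectors $v_{\ell,j}$. The quadratic relations say that $v_{\ell,j}\in F_j$. If $e_T$ occurs in $v_{\ell,j}$, it is the leading tableau there, so $j\ge\kappa(T)$. Hence $\pi_T$ divides the coefficient of $e_T$ in $v$.
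\end{proof}

\subsection{A Basis and the Defining Ideal}
\begin{theorem}\label{thm:main}
In types {\tt A} and {\tt C}, and in every characteristic, $\I^a=\J^a$. This prime ideal consists of all polynomials vanishing on the arcs of the multi-cone over $\F^a$. The standard monomials form a basis of $S/\I^a$. The same holds for $\I=\J^0$ and $\F$.
\end{theorem}
\begin{proof}
By Propositions \ref{pro:two} and \ref{pro:span}, the standard monomials span $S/\I^a$. Lemmas \ref{lem:vanish} and \ref{lem:series} then give
\[
\ch\M_\lambda^a=\ch(S/\J^a)_\lambda\le\ch(S/\I^a)_\lambda\le H_\lambda.
\]
By Proposition \ref{pro:equal}, both inequalities are equalities. So $\I^a=\J^a$, and the standard monomials are independent. The vanishing ideal of the arcs lies between $\I^a$ and $\J^a$, hence equals both. The argument for $\F$ is identical.
\end{proof}

For a degree function $\bd$, give $X_L^{(\ell)}$ the weight $\bd(L)$. Let $\init_{\bd}\I$ be the ideal spanned by the parts of lowest weight of the elements of $\I$.

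\begin{theorem}\label{thm:weighted}
For every degree function $\bd$ we have $\init_{\bd}\I=\J^{\bd}$. This prime ideal is generated by linear and quadratic polynomials, and the standard monomials form a basis of $S/\J^{\bd}$. In characteristic zero it is the vanishing ideal of the arcs of $\widehat\F^{\bd}$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:minor} gives $\init_{\bd}\J^0\subset\J^{\bd}$. Passing to an initial ideal preserves Hilbert series, so $\ch\M_\lambda^{\bd}\le H_\lambda$ by Theorem \ref{thm:main}. By Proposition \ref{pro:equal}, the two ideals are equal and $\J^{\bd}$ is tight in every shape.

Let $\q$ be generated by the linear and quadratic elements of $\J^{\bd}$. It is tight in shapes with at most two columns. By Proposition \ref{pro:span} the standard monomials span $S/\q$. Since $\ch(S/\J^{\bd})_\lambda=H_\lambda$, they form a basis and $\q=\J^{\bd}$.

In characteristic zero, generic smoothness shows that every arc centred in a suitable dense open subset of $\widehat\F^{\bd}$ has the form \eqref{eq:param}. These arcs are dense by Kolchin's theorem \cite{Kol}, which says that the arc space of an irreducible variety is irreducible in characteristic zero.
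\end{proof}

\section{PBW Graded Weyl Modules; Monomial Bases and Characters}\label{sec:weyl}
Let $\kk=\mathbb C$, and let $\g$ be $\mathfrak{sp}_{2n}$, or $\mathfrak{sl}_N$ with $N=n+1$. For an admissible cell $\alpha=(i,j)$, let $f_\alpha\in\n^-$ be the root vector in which the matrix unit $E_{j,i}$ has coefficient $1$.

\subsection{Weyl Modules; a Brief Description}
The global Weyl module $\mathbb W_\lambda$ is the largest $\g$-integrable $\g[z]$-module generated by a vector $w_\lambda$ of weight $\lambda$ with $\n^+[z]w_\lambda=0$. We use the following known facts \cite{CFK,CL,Nao}. The space $U(\mathfrak h[z])w_\lambda$ is identified with $\A_\lambda$ by $h\otimes z^\ell\mapsto\sum_s\omega_{k_s}(h)z_s^\ell$, and this algebra acts on $\mathbb W_\lambda$ by endomorphisms. In types {\tt A} and {\tt C}, the module $\mathbb W_\lambda$ is free over $\A_\lambda$ of rank $\prod_s\dim V_{\omega_{k_s}}$.

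The local Weyl module is $W_\lambda=\mathbb W_\lambda/(\A_\lambda)_+\mathbb W_\lambda$. The PBW filtration of $\mathbb W_\lambda$ consists of the spaces $\A_\lambda U(\n^-[z])_{\le r}w_\lambda$, and their images filter $W_\lambda$. Denote the graded spaces by $\mathbb W_\lambda^a$ and $W_\lambda^a$.

\subsection{A Monomial Basis}
For an admissible tableau $T$ with code $\nu$, put
\[
f_T=\prod_\alpha\prod_{l=1}^{p_\alpha}\big(f_\alpha\otimes z^{\nu^\alpha_l}\big),
\]
with the factors in any order. It has $\deg T$ factors, and loop degree $\kappa(T)$ by Lemma \ref{lem:inv}.

\begin{theorem}\label{thm:weyl}
The vectors $f_Tw_\lambda$, for the admissible tableaux $T$ of shape $\lambda$, give $\A_\lambda$-bases of $\mathbb W_\lambda$ and $\mathbb W^a_\lambda$, and bases of $W_\lambda$ and $W_\lambda^a$. Moreover, $\mathbb W_\lambda^a\cong\M^a_\lambda$ is the graded dual of $(S/\I^a)_\lambda$. If $\theta$ records the PBW-degree, the character of $W_\lambda^a$ is
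\[
\sum_{T\ \mathrm{admissible}}q^{\kappa(T)}\theta^{\deg T}x^{\wt T}.
\]
\end{theorem}
\begin{proof}
Let $e\in\mathbb T_\lambda$ be the tensor product of the highest weight vectors. The relations of $\F$ are $\g[z]$-invariant, so $\M_\lambda^0$ is a $\g[z]$-submodule of $\mathbb T_\lambda$ containing $e$. We obtain an $\A_\lambda$-linear map $\iota:\mathbb W_\lambda\to\M_\lambda^0$ with $w_\lambda\mapsto e$.

Grade $\mathbb T_\lambda$ by $\deg e_T=\deg T$. The operator $f_\alpha\otimes z^\ell$ raises this degree by at most one. Its part of degree one, $f^a_\alpha\otimes z^\ell$, acts on a factor $\bigwedge^kW$ through the matrix units $E_{j,i}$ of $f_\alpha$ with $i\le k<j$. These parts commute, and \eqref{eq:abelian} equals $\exp(\sum_\alpha y_\alpha f^a_\alpha)\,\w_1\wedge\dots\wedge\w_k$. By \eqref{eq:coeff}, the component of degree $\deg T$ of $f_Te$ is therefore a nonzero multiple of $\Phi_p(m_{\nu(T)})$, taken for $\bd=a$. These components form an $\A_\lambda$-basis of $\M_\lambda^a$ by Proposition \ref{pro:equal}.

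Hence the $f_Te$ are independent over $\A_\lambda$. Since $\ch\M^0_\lambda=H_\lambda$, they form a basis of $\M^0_\lambda$. Thus $\iota$ is a surjection between free modules of the same rank, and so is an isomorphism.

The $r$-th step of the PBW filtration maps to tensors of degree at most $r$. As the top components of the $f_Te$ are independent, such tensors in $\M^0_\lambda$ are spanned by the $f_Te$ with $\deg T\le r$. These in turn come from the $r$-th step. So the basis is adapted to the PBW filtration, and all assertions follow.
\end{proof}

The vectors with $\kappa(T)=0$ form the FFLV basis of $V_\lambda$ \cite{FFL11a,FFL11b}.

\subsection{The Cherednik--Orr Conjecture}
Consider the Demazure submodule
\[
\mathbb D_\lambda=U(\mathfrak h\oplus\n^+\oplus z\g[z])\,w_\lambda=\A_\lambda\,U(z\n^-[z])\,w_\lambda\subset\mathbb W_\lambda.
\]
By \cite{Kat,NNS}, its character is $w_0E_{w_0\lambda}(x;q^{-1},\infty)/(q)_\lambda$. Here $w_0$ is the longest element of the Weyl group, and $E$ denotes the nonsymmetric Macdonald polynomials attached in \cite{NNS} to the untwisted affinization of $\g$.

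\begin{corollary}\label{cor:CO}
In types {\tt A} and {\tt C}, the character of $W^a_\lambda$ at $\theta=q$ equals $w_0E_{w_0\lambda}(x;q^{-1},\infty)$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:weyl}, we must show that $\mathbb D_\lambda$ has character
\begin{equation}\label{eq:dem}
\frac1{(q)_\lambda}\sum_{T\ \mathrm{admissible}}q^{\kappa(T)+\deg T}x^{\wt T}.
\end{equation}
View $\mathbb D_\lambda$ inside $\M^0_\lambda$, and put $\delta_T=\prod_sz_s^{\deg T_s}$.

Let $f_T^+$ be obtained from $f_T$ by raising every power of $z$ by one. Then $f_T^+e\in\mathbb D_\lambda$. Its top component is the image of that of $f_Te$ under the injective $\mathbb C[\mathbf z]$-linear map $e_{T'}\mapsto\delta_{T'}e_{T'}$. So these vectors are independent over $\A_\lambda$, and \eqref{eq:dem} is a lower bound.

An element of $z\n^-[z]$, acting on the factor $s$, raises its PBW-degree by at most one and contributes a factor $z_s$. So in every $v\in\mathbb D_\lambda$, the coefficient of $e_T$ is divisible by $\delta_T$. By tightness, the coefficient of the leading tableau is divisible by $\pi_T\delta_T$. As in the proof of Proposition \ref{pro:span}, its largest monomial is $\delta_T\prod_sz_s^{\ell_s}$ with $(T,\ell)$ semistandard. By Lemma \ref{lem:series}, \eqref{eq:dem} is also an upper bound.
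\end{proof}

In type {\tt A}, the module $W_\lambda$ is a level one Demazure module \cite{CL}. Corollary \ref{cor:CO} is then the conjecture of \cite{CO}, as formulated in \cite{FM15}. The twist by $w_0$ appears because we filter from the highest weight vector instead of the lowest.

\end{document}
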